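\documentclass[reqno]{amsart}

\usepackage{amssymb,enumitem,stmaryrd,hyperref}
\setlist[enumerate,1]{label=(\roman*),ref=\roman*}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{qn}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\full}[1]{\llbracket #1\rrbracket}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Fix}{\mathrm{Fix}}

\title{Topological full groups of real flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
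The topological full group of a flow on a compact metrizable space is the Polish group of homeomorphisms that move each point along its orbit by a continuously varying time. Le Ma\^itre asked when these groups are coarsely bounded, when they have a dense finitely generated subgroup, how many of them there are, and whether their actions can be classified. We give answers that hold in every dimension. For a free minimal flow, the non-trivial minimal actions of the full group on compact spaces are exactly those induced by minimal extensions of the flow. For a free flow, every orbit of an action on a manifold is an orbit of finite configurations. The full group of any flow without fixed points has automatic continuity and a dense $2$-generated subgroup, and it is coarsely bounded if and only if the flow is periodic with totally disconnected orbit space. Isomorphism between these groups is a complete orbit equivalence relation.
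\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
The topological full group of a homeomorphism of the Cantor set consists of the homeomorphisms that move every point along its orbit by a time depending continuously on the point. On a connected space this definition gives nothing new as long as time is discrete, but it does when time is continuous. Let $\Phi$ be a flow on a compact metrizable space $Y$. Its \emph{topological full group} $\full{\Phi}$ is the group of all homeomorphisms of $Y$ of the form
\[
y\longmapsto \Phi^{\tau(y)}y,\qquad \tau\colon Y\to\R \text{ continuous}.
\]
Uniform convergence of the functions $\tau$ makes it a Polish group (see Subsection~\ref{ss:prefull}).

When $Y$ is a single closed orbit we obtain $\Homeo_+(S^1)$, which is well understood. It contains Thompson's group $T$ as a dense finitely generated subgroup. V.~Pestov \cite{Pestov98} showed that its universal minimal flow is the circle, C.~Rosendal and S.~Solecki \cite{RS} that it has automatic continuity, and L.~Chen and K.~Mann \cite{CM} classified the orbits of its actions on manifolds.

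The other case that has been studied is the suspension flow of a homeomorphism $\varphi$ of a totally disconnected space. For minimal $\varphi$, J.~Aliste-Prieto and S.~Petite \cite{APP} proved that the full group is simple, and deduced from a theorem of E.~Ben Ami and M.~Rubin \cite{BAR} that it determines the orbits of the flow. N.~Matte Bon and M.~Triestino \cite{MBT} introduced the Polish topology and constructed a dense subgroup $\mathsf T(\varphi)$, which is finitely generated exactly when $\varphi$ is a subshift. They also showed that all actions of $\mathsf T(\varphi)$ on the circle have a fixed point when $\varphi$ is infinite and minimal. The actions on the line of some relatives of $\mathsf T(\varphi)$ were determined in \cite{BMRT}. These results use totally disconnected cross-sections. They do not apply to an irrational flow on the torus or to a horocycle flow, and they give no dense finitely generated subgroup even for a solenoid.

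The following question appears in the problem list \cite[\S4.3]{Problems}. It is asked there for actions of Polish groups, with real flows singled out as the main case.

\begin{qn}[Le Ma\^itre]
When is $\full\Phi$ coarsely bounded? When does it contain a dense finitely generated subgroup? How many groups $\full\Phi$ are there? Can their actions by homeomorphisms be classified?
\end{qn}

We take up all four parts for real flows, with no assumption on the dimension of $Y$. Other acting groups are not considered.

\subsection{Main results}
We begin with actions. A flow is \emph{free} if it has no periodic or fixed points. An \emph{extension} of $\Phi$ is a flow $\Psi$ on a compact Hausdorff space $Z$ together with a continuous surjection $\pi\colon Z\to Y$ such that $\pi\Psi^t=\Phi^t\pi$. If $\Phi$ is free, each $f\in\full\Phi$ determines its time function $\tau_f$, and an extension \emph{induces} a continuous action of $\full\Phi$ on $Z$ by
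\begin{equation}\label{eq:induced}
f\cdot z=\Psi^{\tau_f(\pi(z))}z .
\end{equation}
Our first theorem says that this construction accounts for all minimal actions.

\begin{mainthm}\label{thm:minimal}
Let $\Phi$ be a free minimal flow. Let $\full\Phi$ act minimally by homeomorphisms on a compact Hausdorff space $Z$ with more than one point, and suppose that the action is continuous or that $Z$ is metrizable. Then the action is induced by a unique minimal extension of $\Phi$.

In particular, the universal minimal flow of $\full\Phi$ is induced by the universal minimal flow of $\R$.
\end{mainthm}

On manifolds neither the flow nor the action needs to be minimal.

\begin{mainthm}\label{thm:manifolds}
Let $\Phi$ be a free flow, and let $\full\Phi$ act by homeomorphisms on a manifold of dimension $n$. Then the stabilizer of any point is the pointwise stabilizer of a subset of $Y$ with at most $n$ elements.

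In particular, every action of $\full\Phi$ on $\R$ without a global fixed point is conjugate to its action on exactly one $\Phi$-orbit, and every action on $S^1$ has a global fixed point.
\end{mainthm}

No continuity assumption is needed on manifolds or on compact metrizable spaces, because every homomorphism from $\full\Phi$ to a separable group is continuous when $\Phi$ has no fixed points (Theorem~\ref{thm:ac}).

In view of \cite{MBT}, one might expect dense finitely generated subgroups to require some form of expansivity, or at least finite dimension. It turns out that the only obstruction comes from fixed points. A flow is \emph{topologically free} if the points with trivial stabilizer are dense.

\begin{mainthm}\label{thm:rank}
If $\Phi$ has no fixed points, then $\full\Phi$ has a dense subgroup generated by two elements. If $\Phi$ is topologically free, then $\full\Phi$ has a dense finitely generated subgroup if and only if $\Phi$ has finitely many fixed points.
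\end{mainthm}

Corollary~\ref{cor:rank} gives a criterion valid for every flow.

Say that $\Phi$ is \emph{periodic} if there is a continuous $p\colon Y\to(0,\infty)$ with $\Phi^{p(y)}y=y$ for all $y$. Such a flow is a time change of an action of the circle. A Polish group is \emph{coarsely bounded} if all its continuous right-invariant pseudometrics are bounded \cite{RosendalBook}.

\begin{mainthm}\label{thm:cb}
If $\full\Phi$ is coarsely bounded, then $\Phi$ is periodic. If $\Phi$ has no fixed points, then $\full\Phi$ is coarsely bounded if and only if $\Phi$ is periodic and its space of orbits is totally disconnected.
\end{mainthm}

For periodic flows with fixed points we only have the metric criterion of Proposition~\ref{prop:maximal}.

\subsection{Counting full groups: the Borel complexity of isomorphism}
The question of how many full groups there are has a precise answer in terms of Borel reducibility. An equivalence relation is a \emph{complete orbit equivalence relation} if it is Borel reducible to the orbit relation of a Borel action of a Polish group, and every such orbit relation is Borel reducible to it. Two flows are \emph{orbit equivalent} if some homeomorphism maps the orbits of one onto the orbits of the other.

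\begin{mainthm}\label{thm:iso}
Two flows without fixed points have isomorphic full groups, as abstract or as topological groups, if and only if they are orbit equivalent. This relation is a complete orbit equivalence relation, and so is its restriction to free flows.
\end{mainthm}

The first sentence extends the result of \cite{APP} mentioned above, and is in the spirit of the general reconstruction theorem of \cite{BAR}. Here it is a by-product of our study of actions.

\subsection{On proofs}
We read $\full\Phi$ on each orbit, which gives a continuous family of actions on the line indexed by $Y$, as in \cite[Section 7]{BGM}. The order of the line then makes the set of time functions convex and stable under maxima and minima. These operations take the place of clopen partitions.

The main step towards Theorem~\ref{thm:minimal} is that point stabilizers are extremely amenable. When cross-sections are connected, an element cannot be approximated by elements that are locally constant in the transverse direction, so Pestov's theorem on $\Homeo_+([0,1])$ does not apply directly. We use a maximum to glue finitely many unrelated homeomorphisms of the line into one time function. The gluing map is not a homomorphism, but it is uniformly continuous and almost equivariant, and this suffices.

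Several arguments adapt known schemes. Automatic continuity follows the strategy of Rosendal--Solecki, Rosendal and Mann \cite{RS,Rosendal08,Mann}. The dimension count behind Theorem~\ref{thm:manifolds} is modelled on that of Chen and Mann \cite{CM}, whose hypothesis of local simplicity fails in our setting. The passage to two generators in Theorem~\ref{thm:rank} uses a commutator trick of B.~H.~Neumann and H.~Neumann \cite{NN}.

\subsection{Organization of the article}
Section~\ref{s:prelim} sets up the local structure of full groups and states the results that we quote. Sections~\ref{s:ea} and~\ref{s:ac} establish extreme amenability of stabilizers and automatic continuity, and Section~\ref{s:actions} derives Theorems~\ref{thm:minimal} and~\ref{thm:manifolds}. Theorems~\ref{thm:rank}, \ref{thm:cb} and~\ref{thm:iso} are proved in Sections~\ref{s:rank}, \ref{s:cb} and~\ref{s:iso}.

\section{Preliminaries}\label{s:prelim}
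Throughout this section $\Phi$ is an arbitrary flow on $Y$.

\subsubsection*{Conventions}
Flows are continuous actions of $\R$ on non-empty compact spaces, which are metrizable except in the case of extensions. The set of fixed points is denoted $\Fix(\Phi)$. Manifolds are second countable. We write $A\Subset B$ when $A$ is open in $B$ and has compact closure in $B$. Commutators are $[a,b]=aba^{-1}b^{-1}$, and $C(Y)$ is the space of real continuous functions with the supremum norm.

\subsection{The pre-full group}\label{ss:prefull}

\begin{lem}\label{lem:monotone}
Let $\tau\in C(Y)$. The map $y\mapsto\Phi^{\tau(y)}y$ is a homeomorphism if and only if $t\mapsto t+\tau(\Phi^ty)$ is strictly increasing for every $y\in Y$.
\end{lem}
\begin{proof}
By compactness, the first map is a homeomorphism if and only if it is bijective on each orbit. The second map lifts it along $t\mapsto\Phi^ty$, is continuous, and lies at bounded distance from the identity. This settles the case of a free orbit. On a closed orbit it is the lift of a circle map of degree one, which is bijective exactly when the lift is strictly increasing. At a fixed point both conditions hold.
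\end{proof}

Following \cite[\S4.3]{Problems}, the functions in Lemma~\ref{lem:monotone} form the \emph{pre-full group} $\sH=\sH(\Phi)$. We denote its elements by $f,g,\dots$, the corresponding functions by $\tau_f,\tau_g,\dots$, and we write $f(y)=\Phi^{\tau_f(y)}y$. The group law is $\tau_{fg}=\tau_g+\tau_f\circ g$. The element given by the constant function $t$ is denoted $\Phi^t$. For each $y\in Y$ the formula
\[
\rho_y(f)(t)=t+\tau_f(\Phi^ty)
\]
defines a homomorphism $\rho_y\colon\sH\to\Homeo_+(\R)$. Since $\tau_f(y)=\rho_y(f)(0)$, we have
\begin{equation}\label{eq:agree}
\tau_{f^{-1}g}(y)=0\iff\tau_f(y)=\tau_g(y).
\end{equation}

Set $\|f\|=\|\tau_f\|$ and $d(f,g)=\|\tau_f-\tau_g\|$. The metric $d$ is right-invariant, and its topology makes $\sH$ a Polish group \cite[\S4.3]{Problems}. Let
\[
\sN=\{\nu\in C(Y):\Phi^{\nu(y)}y=y\text{ for all }y\}
\]
be the kernel of the action on $Y$. Its elements are constant on orbits, so $\sN$ is a closed central subgroup, and multiplication by $\nu\in \sN$ adds $\nu$ to the time function. The full group is $\full\Phi=\sH/\sN$ with the quotient topology. If $\Phi$ is topologically free then $\sN$ is trivial and $\full\Phi=\sH$.

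By Lemma~\ref{lem:monotone}, the set $\{\tau_f:f\in\sH\}$ is convex and stable under $\max$, $\min$ and addition of constants. It contains every continuous function that is $\frac12$-Lipschitz along orbits. For $s\in[0,1]$ let $f_s$ be the element with time function $s\tau_f$. Then
\begin{equation}\label{eq:geodesic}
f=\big(f_1f_{(n-1)/n}^{-1}\big)\cdots\big(f_{1/n}f_0^{-1}\big),
\end{equation}
and each of the $n$ factors has norm $\|f\|/n$.

\subsection{Fragmentation}
For an open set $U\subseteq Y$, let $\sH_U$ be the closed subgroup of those $f$ such that $\tau_f=0$ outside $U$. We have $g\sH_Ug^{-1}=\sH_{g(U)}$, and $\sH_U$ commutes with $\sH_V$ when $U\cap V=\emptyset$. If the open sets $U_n$ are pairwise disjoint, $f_n\in\sH_{U_n}$ and $\|f_n\|\to0$, then $\sum_n\tau_{f_n}$ defines an element $\prod_nf_n$ of $\sH$.

\begin{lem}\label{lem:frag}\
\begin{enumerate}
\item\label{i:dense} The elements $f$ such that $\tau_f$ has compact support in $U$ are dense in $\sH_U$.
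\item\label{i:small} Let $C\subseteq U_1\cup\dots\cup U_m$, with $C$ compact and the $U_j$ open. There is $\delta>0$ such that every $f$ with $\|f\|\le\delta$ and $\tau_f=0$ outside $C$ belongs to $\sH_{U_1}\cdots\sH_{U_m}$.
\item\label{i:gen} If $U$ is a union of open sets $U_\alpha$, the groups $\sH_{U_\alpha}$ generate a dense subgroup of $\sH_U$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\operatorname{med}$ for the median of three numbers, which is a combination of maxima and minima. For \eqref{i:dense}, replace $\tau_f$ by $\operatorname{med}(\tau_f-\epsilon,0,\tau_f+\epsilon)$.

For \eqref{i:small}, choose continuous functions $\psi_j\ge0$ with compact support in $U_j$ whose sum is positive on $C$. After averaging them over short orbit segments and rescaling, we may also assume that they are $\frac1{2m}$-Lipschitz along orbits. Put $\Sigma_j=\psi_1+\dots+\psi_j$, and take $\delta>0$ with $\Sigma_m\ge\delta$ on $C$. Given $f$ as in the statement, let $g_j\in\sH$ have time function $\operatorname{med}(-\Sigma_j,\tau_f,\Sigma_j)$. Then $g_0=1$, $g_m=f$, and $g_{j-1}^{-1}g_j\in\sH_{U_j}$ by \eqref{eq:agree}.

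The time functions of the factors in \eqref{eq:geodesic} vanish wherever $\tau_f$ does, so \eqref{i:gen} follows from \eqref{i:dense} and \eqref{i:small}.
\end{proof}

\subsection{Charts}\label{ss:charts}
Let $S\subseteq Y$ and let $I$ be a bounded open interval. If $(s,t)\mapsto\Phi^ts$ is a homeomorphism from $S\times I$ onto an open set $B\subseteq Y$, we call $B$ a \emph{chart} of \emph{length} $|I|$ and identify it with $S\times I$. The space $S$ is then locally compact. The sets $\{s\}\times I$ are the \emph{plaques} of $B$. The endpoints of a plaque lie outside $B$, and an orbit meets $B$ in countably many plaques. By the local cross-section theorem of Whitney and Bebutov (see \cite{NS}), every non-fixed point lies in a chart. Hence charts form a basis of the topology of $Y\setminus\Fix(\Phi)$.

For a locally compact metrizable space $S$, let $\sC(S,I)$ be the group of continuous maps $S\to\Homeo_+(\overline I)$ tending to the identity at infinity, with the uniform topology. If $B=S\times I$ is a chart, restriction to the plaques identifies $\sH_B$ with $\sC(S,I)$.

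We will use two kinds of elements of $\sC(S,I)$. Let $S_0\Subset S$, and let $\kappa\colon S\to[0,1]$ be continuous, compactly supported and equal to $1$ on $S_0$. For $\alpha\in\Homeo_+(\overline I)$, the element $s\mapsto(1-\kappa(s))\,\mathrm{id}+\kappa(s)\alpha$ \emph{acts as $\alpha$ over $S_0$}. For a flow $(\alpha^t)$ on $\overline I$ with no interior fixed point, the elements $s\mapsto\alpha^{t\kappa(s)}$ form a continuous one-parameter subgroup which is faithful on each plaque over $S_0$.

The next lemma is Anderson's trick \cite{Anderson} with a parameter.

\begin{lem}\label{lem:commutator}
If $S_0\Subset S$ and $I_0\Subset I$, every $f\in\sC(S_0,I_0)$ is a commutator in $\sC(S,I)$.
\end{lem}
\begin{proof}
Choose $\beta\in\Homeo_+(\overline I)$ such that the intervals $\beta^n(I_0)$, $n\ge0$, are pairwise disjoint, and let $b\in\sC(S,I)$ act as $\beta$ over $S_0$. Then $a=\prod_{n\ge0}b^nfb^{-n}$ satisfies $a=f\cdot bab^{-1}$, so $f=[a,b]$.
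\end{proof}

\begin{lem}\label{lem:normal}
Let $B$ be a chart. A closed normal subgroup $K$ of $\sH_B$ that acts non-trivially on every plaque is equal to $\sH_B$. In particular, the continuous one-parameter subgroups of $\sH_B$ generate a dense subgroup.
\end{lem}
\begin{proof}
Since $\sH_B$ is transitive on each plaque, $K$ moves every $y\in B$. Choose $g\in K$ and a chart $V\subseteq B$ containing $y$ with $g(V)\cap V=\emptyset$. For $a,b\in\sH_V$ we have $[a,b]=[[a,g],b]\in K$. By Lemma~\ref{lem:commutator}, $K$ contains $\sH_{V'}$ for some neighbourhood $V'$ of $y$. Lemma~\ref{lem:frag}~\eqref{i:gen} gives $K=\sH_B$. The closed subgroup generated by all continuous one-parameter subgroups is normal and acts non-trivially on every plaque, whence the last assertion.
\end{proof}

\subsection{Polish groups and Borel reducibility}
A topological group $G$ is \emph{extremely amenable} if each of its continuous actions on a non-empty compact Hausdorff space has a fixed point. This property passes to products and to images under continuous homomorphisms. A map $\chi$ from $G$ to a metric space is \emph{right uniformly continuous} if $\chi(vg)\to\chi(g)$ uniformly in $g$ as $v\to1$. We use the following criterion, which expresses that the greatest ambit of $G$ has a fixed point.

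\begin{prop}[see {\cite{KPT,PestovBook}}]\label{prop:criterion}
A topological group $G$ is extremely amenable if and only if for every bounded right uniformly continuous map $\chi\colon G\to\R^k$, every finite $E\subseteq G$ and every $\epsilon>0$, there is $g\in G$ with $|\chi(eg)-\chi(g)|<\epsilon$ for all $e\in E$.
\end{prop}

\begin{thm}[\cite{Pestov98}]\label{thm:pestov}
The group $\Homeo_+([0,1])$ is extremely amenable.
\end{thm}

A subset $W\subseteq G$ is \emph{countably syndetic} if countably many left translates of $W$ cover $G$.

\begin{prop}[\cite{RS}]\label{prop:steinhaus}
Let $G$ be a Polish group. Suppose there is $k$ such that $W^k$ is a neighbourhood of the identity for every symmetric countably syndetic set $W$ containing the identity. Then every homomorphism from $G$ to a separable topological group is continuous.
\end{prop}

A \emph{compact metrizable structure} is a compact metrizable space with a countable list of closed relations. An isomorphism of structures is a homeomorphism matching the relations.

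\begin{thm}[\cite{Zielinski,RZ}]\label{thm:zielinski}
Homeomorphism of compact subsets of the Hilbert cube is a complete orbit equivalence relation. So is isomorphism of compact metrizable structures in any fixed countable relational language.
\end{thm}

\section{Extremely amenable stabilizers}\label{s:ea}
This section contains the main ingredient of Theorem~\ref{thm:minimal}. Subsection~\ref{ss:gluing} constructs the gluing map, and Subsection~\ref{ss:ea} deduces extreme amenability. We fix an arbitrary flow $\Phi$ and a closed set $A\subseteq Y$ that meets every minimal subset of $\Phi$, and we put $G=\sH_{Y\setminus A}$.

\subsection{Gluing homeomorphisms of the line}\label{ss:gluing}
Let $\overline G$ be the set of $\tau\in C(Y)$ that vanish on $A$ and are such that $t\mapsto t+\tau(\Phi^ty)$ is non-decreasing for every $y$. If $\tau\in\overline G$ and $0\le s<1$, then $s\tau$ is the time function of an element of $G$. Thus $\overline G$ is the closure of $G$ in $C(Y)$. Left multiplication by $e\in G$ extends continuously to $\overline G$ by
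\[
(e*\tau)(y)=\rho_y(e)(\tau(y)).
\]

\begin{prop}\label{prop:gluing}
Let $E\subseteq G$ be a finite set of elements whose time functions vanish outside a compact set $C\subseteq Y\setminus A$, and let $\delta>0$. There exist an extremely amenable group $L$, a right uniformly continuous map $\Xi\colon L\to\overline G$, and elements $\hat e\in L$ for $e\in E$, such that
\[
\|e*\Xi(u)-\Xi(\hat eu)\|\le\delta\qquad\text{for all }e\in E,\ u\in L.
\]
\end{prop}
\begin{proof}
The set $C$ contains no minimal set, hence no orbit. By compactness there is $R>0$ such that $C$ contains no set of the form $\Phi^{[0,R]}y$.

For $y\in Y$, let $L_y$ be the group of increasing homeomorphisms of $\R$ that fix every $t$ with $\Phi^ty\notin C$, with the compact-open topology. The interior of $\{t:\Phi^ty\in C\}$ is a disjoint union of open intervals of length at most $R$. So elements of $L_y$ move points by at most $R$. Moreover $L_y$ is a continuous homomorphic image of a product of copies of $\Homeo_+([0,1])$, and is therefore extremely amenable. Note that $\rho_y(E)\subseteq L_y$.

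Each $y$ has an open neighbourhood $V_y$ such that the following hold for all $v\in V_y$.
\begin{enumerate}[label=(\alph*),ref=\alph*]
\item\label{i:close} $|\rho_v(e)(t)-\rho_y(e)(t)|\le\delta$ whenever $e\in E$ and $|t|\le5R$.
\item\label{i:avoid} If $|t|\le2R$ and $\Phi^ty\in C$, then $\Phi^tv\notin A$.
\end{enumerate}
Take a finite subcover $V_{y_1},\dots,V_{y_n}$. Choose continuous functions $\beta_i\colon Y\to[0,3R]$ such that $\beta_i=3R$ outside $V_{y_i}$ and $\min_i\beta_i=0$ everywhere. Put
\[
w_i(v,t)=t-|t|-\beta_i(v),
\]
which is non-decreasing in $t$ and satisfies $w_i(v,t)\le t$. Let $L=\prod_iL_{y_i}$ and $\hat e=(\rho_{y_i}(e))_i$. For $u=(u_i)_i\in L$ and $x\in Y$ define
\begin{equation}\label{eq:Xi}
\Xi(u)(x)=\sup_{1\le i\le n,\ t\in\R}\Big(u_i\big(w_i(\Phi^{-t}x,t)\big)-t\Big).
\end{equation}

Call a pair $(i,t)$ \emph{active at $x$} if $|t|+\beta_i(\Phi^{-t}x)\le2R$. This condition does not involve $u$. The term of \eqref{eq:Xi} indexed by $(i,t)$ is within $R$ of $-|t|-\beta_i(\Phi^{-t}x)$. So the inactive terms are smaller than $-R$, while a term with $t=0$ and $\beta_i(x)=0$ is active and at least $-R$. Hence the supremum is a maximum over the active pairs. For an active pair, the point $v=\Phi^{-t}x$ satisfies $w_i(v,t)\in[-4R,0]$, and
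\begin{equation}\label{eq:active}
|t|\le2R,\qquad v\in V_{y_i},\qquad |u_i(w_i(v,t))|\le5R.
\end{equation}

\setcounter{claim}{0}
\begin{claim}
$\Xi(u)$ belongs to $\overline G$.
\end{claim}
\begin{proof}[Proof of the claim]
The function $\Xi(u)$ is continuous, because it is the maximum of a jointly continuous function over the compact set $\{1,\dots,n\}\times[-2R,2R]$. The substitution $s=r-t$ gives
\[
r+\Xi(u)(\Phi^rx)=\sup_{i,s}\Big(u_i\big(w_i(\Phi^sx,r-s)\big)+s\Big),
\]
which is non-decreasing in $r$. Now let $x\in A$ and let $(i,t)$ be active at $x$. By \eqref{eq:active} and \eqref{i:avoid} we have $\Phi^ty_i\notin C$, so $u_i(t)=t$. The corresponding term is thus at most $u_i(t)-t=0$, with equality if $t=0$ and $\beta_i(x)=0$. Hence $\Xi(u)(x)=0$.
\end{proof}

Comparing active terms and using \eqref{eq:active}, we get
\[
\|\Xi(u'u)-\Xi(u)\|\le\max_i\max_{|t|\le5R}|u'_i(t)-t|
\]
for all $u,u'\in L$. So $\Xi$ is right uniformly continuous.

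Finally let $e\in E$. If $v=\Phi^{-t}x$, then $\rho_x(e)(a-t)=\rho_v(e)(a)-t$ for every $a\in\R$. The map $\rho_x(e)$ is increasing, so it commutes with maxima, and
\[
(e*\Xi(u))(x)=\max_{(i,t)\text{ active}}\Big(\rho_{\Phi^{-t}x}(e)\big(u_i(w_i(\Phi^{-t}x,t))\big)-t\Big).
\]
By \eqref{i:close} and \eqref{eq:active}, replacing $\rho_{\Phi^{-t}x}(e)$ with $\rho_{y_i}(e)$ changes each term by at most $\delta$. After this replacement the right-hand side is $\Xi(\hat eu)(x)$.
\end{proof}

\subsection{The fixed point property}\label{ss:ea}

\begin{thm}\label{thm:ea}
If a closed set $A\subseteq Y$ meets every minimal subset of $\Phi$, then $\sH_{Y\setminus A}$ is extremely amenable.
\end{thm}
\begin{proof}
Let $\chi$, $E$ and $\epsilon$ be as in Proposition~\ref{prop:criterion}. Since $d$ is right-invariant, $\chi$ is uniformly continuous for $d$, and so it extends to a bounded uniformly continuous map on $\overline G$. For the same reason, Lemma~\ref{lem:frag}~\eqref{i:dense} allows us to assume that the time functions of the elements of $E$ have compact support in $Y\setminus A$.

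Choose $\delta>0$ such that $\|\tau-\tau'\|\le\delta$ implies $|\chi(\tau)-\chi(\tau')|<\epsilon/2$, and apply Proposition~\ref{prop:gluing}. The map $\chi\circ\Xi$ is bounded and right uniformly continuous on the extremely amenable group $L$. So there is $u\in L$ with $|\chi(\Xi(\hat eu))-\chi(\Xi(u))|<\epsilon/2$ for all $e\in E$. Then $\tau=\Xi(u)$ satisfies $|\chi(e*\tau)-\chi(\tau)|<\epsilon$ for all $e\in E$. This is an open condition on $\tau\in\overline G$, so it is satisfied by an element of $G$.
\end{proof}

\section{Automatic continuity}\label{s:ac}
Here $\Phi$ has no fixed points. We verify the hypothesis of Proposition~\ref{prop:steinhaus} along the lines of \cite{RS,Rosendal08,Mann}. The group cannot shrink a chart in the transverse direction, so all subdivisions are made in the direction of the flow.

\begin{lem}\label{lem:cover}
There is $m\in\N$ such that, for every $\delta>0$, the space $Y$ is covered by $m$ charts of length at most $\delta$.
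\end{lem}
\begin{proof}
Since $Y$ is covered by finitely many charts, it suffices to cover one chart $S\times(0,\ell)$ by two arbitrarily short ones. Let $\eta=\ell/(2n+1)$ with $n$ large. Let $S'$ (respectively $S''$) be the union of the sets $\Phi^{k\eta}S$ for odd (respectively even) $k$ with $1\le k\le2n$. Then $S'\times(-\eta,\eta)$ and $S''\times(-\eta,\eta)$ are charts, and they cover $S\times(0,\ell)$.
\end{proof}

\begin{lem}\label{lem:diagonal}
Let $W\subseteq\sH$ be symmetric and countably syndetic, and let $S\times I$ be a chart. There is an open interval $J'\subseteq I$ such that $[a,b]\in W^8$ for all $a,b\in\sH_{S\times J'}$.
\end{lem}
\begin{proof}
Say that two elements \emph{agree} on a set if their time functions coincide there.

\setcounter{claim}{0}
\begin{claim}
There is an open interval $J\subseteq I$ such that every $a\in\sH_{S\times J}$ agrees on $S\times J$ with an element of $W^2\cap\sH_{S\times I}$.
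\end{claim}
\begin{proof}[Proof of the claim]
Write $\sH=\bigcup_nk_nW$ and choose pairwise disjoint open intervals $J_n\subseteq I$. For some $n$, every element of $\sH_{S\times J_n}$ agrees on $S\times J_n$ with an element of $k_nW\cap\sH_{S\times I}$. Otherwise we could pick a counterexample $a_n$ for each $n$, and $\prod_na_n$ would lie in no $k_nW$; this product exists because $\|a_n\|\le|J_n|\to0$. Put $J=J_n$. Given $a$, take $a_0,a_1\in k_nW\cap\sH_{S\times I}$ that agree on $S\times J$ with $1$ and with $a$ respectively. Then $a_0^{-1}a_1$ is the required element.
\end{proof}

Apply the claim to $S\times I$ to get $J$, and then to $S\times J$ to get $J'\subseteq J$. Let $a,b\in\sH_{S\times J'}$. Choose $\bar a\in W^2$ agreeing with $a$ on $S\times J$, and $\bar b\in W^2\cap\sH_{S\times J}$ agreeing with $b$ on $S\times J'$. By \eqref{eq:agree}, $a^{-1}\bar a$ commutes with $\sH_{S\times J}$ and $b^{-1}\bar b$ commutes with $\sH_{S\times J'}$. Hence $[a,b]=[a,\bar b]=[\bar a,\bar b]\in W^8$.
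\end{proof}

\begin{thm}\label{thm:ac}
If $\Phi$ has no fixed points, every homomorphism from $\sH(\Phi)$ or from $\full\Phi$ to a separable topological group is continuous.
\end{thm}
\begin{proof}
It suffices to treat $\sH$. Let $m$ be given by Lemma~\ref{lem:cover}, and let $W$ be symmetric and countably syndetic. We show that $W^{12m}$ is a neighbourhood of the identity. By Baire's theorem $\overline W$ has non-empty interior, so the closure of $W^2$ contains a ball $\{\|f\|\le\delta\}$ with $\delta>0$.

Let $S\times I$ be a chart of length at most $\delta$, and let $S_0\Subset S$ and $I_0\Subset I$. Take $J'$ from Lemma~\ref{lem:diagonal} and an interval $J''\Subset J'$. By Lemma~\ref{lem:commutator} we have $\sH_{S_0\times J''}\subseteq W^8$. Choose $\gamma\in\Homeo_+(\overline I)$ with $\gamma(\overline{I_0})\subseteq J''$, and $c\in\sH_{S\times I}$ acting as $\gamma$ over $S_0$. Since $\|c\|\le\delta$, there is $w\in W^2$ such that $d(w,c)$ is less than the distance from $\gamma(\overline{I_0})$ to $\R\setminus J''$. Then $w(S_0\times I_0)\subseteq S_0\times J''$, and so
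\[
\sH_{S_0\times I_0}\subseteq w^{-1}W^8w\subseteq W^{12}.
\]
Shrinking the cover of Lemma~\ref{lem:cover}, we can cover $Y$ by $m$ sets of the form $S_0\times I_0$. We conclude by Lemma~\ref{lem:frag}~\eqref{i:small} with $C=Y$.
\end{proof}

The homeomorphism group of a manifold or of a compact metrizable space is a separable topological group for the compact-open topology. So every action of $\sH$ by homeomorphisms on such a space is continuous.

\section{Actions of full groups}\label{s:actions}
Subsection~\ref{ss:support} attaches a closed subset of $Y$ to each point of an $\sH$-space. Subsections~\ref{ss:A} and~\ref{ss:B} bound the size of this set in two different ways, and prove Theorems~\ref{thm:minimal} and~\ref{thm:manifolds}. We assume throughout that $\Phi$ has no fixed points and that $\sH$ acts continuously on a Hausdorff space $X$.

\subsection{Supports}\label{ss:support}

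\begin{defn}
The \emph{support} of $x\in X$ is the set $\sigma(x)$ of points $y\in Y$ that have no open neighbourhood $U$ such that $\sH_U$ fixes $x$.
\end{defn}

The set $\sigma(x)$ is closed, and $\sigma(f\cdot x)=f(\sigma(x))$. The stabilizer of $x$ is closed, so Lemma~\ref{lem:frag}~\eqref{i:gen} gives, for every open $U\subseteq Y$,
\begin{equation}\label{eq:support}
\sH_U\text{ fixes }x\iff U\cap\sigma(x)=\emptyset.
\end{equation}
In particular $\sigma(x)$ is empty if and only if $x$ is a global fixed point.

\begin{lem}\label{lem:support}
The set $\{x:|\sigma(x)|\le1\}$ is closed in $X$. On the set $\{x:|\sigma(x)|=1\}$, the map $\pi$ defined by $\sigma(x)=\{\pi(x)\}$ is continuous and equivariant, and
\[
f\cdot x=\Phi^{\tau_f(\pi(x))}\cdot x\qquad\text{for all }f\in\sH.
\]
\end{lem}
\begin{proof}
By \eqref{eq:support}, the set $\{x:\sigma(x)\cap U\neq\emptyset\}$ is open for every open $U$. This shows that $\pi$ is continuous and, using two disjoint open sets, that $\{x:|\sigma(x)|\ge2\}$ is open. If $t=\tau_f(\pi(x))$, then $\Phi^{-t}f\in\sH_{Y\setminus\{\pi(x)\}}$, and this group fixes $x$.
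\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimal}}\label{ss:A}
Let $\Phi$ be free and minimal, so that $\full\Phi=\sH$, and let $Z$ be as in the statement. By Theorem~\ref{thm:ac} the action is continuous in both cases. Fix $y\in Y$. By Theorem~\ref{thm:ea} the group $\sH_{Y\setminus\{y\}}$ fixes a point of $Z$, whose support is contained in $\{y\}$. So the closed invariant set $\{z:|\sigma(z)|\le1\}$ is non-empty, and hence equal to $Z$. There are no global fixed points, so every support is a singleton.

Let $\pi\colon Z\to Y$ be the map of Lemma~\ref{lem:support}, and put $\Psi^tz=\Phi^t\cdot z$. Then $\pi\Psi^t=\Phi^t\pi$, and $\pi$ is onto because $\Phi$ is minimal. By Lemma~\ref{lem:support} the action is given by \eqref{eq:induced}. Its orbits are those of $\Psi$, so $\Psi$ is minimal. The extension is unique: in any induced action, $\Psi$ is the restriction of the action to $\{\Phi^t\}$, and $\sigma(z)=\{\pi(z)\}$.

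The universal minimal flow $M$ of $\sH$ maps onto $Y$, so it is induced by a minimal extension $(M,\Psi)$. The universal minimal flow $M(\R)$ of $\R$ is an extension of $\Phi$, and it induces a minimal action of $\sH$. This action is a factor of $M$, so $(M,\Psi)$ has $M(\R)$ as a factor. By the uniqueness of the universal minimal flow, $(M,\Psi)$ is isomorphic to $M(\R)$.\qed

\subsection{Orbits of finite dimension}\label{ss:B}

\begin{prop}\label{prop:dimension}
If the orbit of $x\in X$ contains no subset homeomorphic to $[0,1]^{n+1}$, then $|\sigma(x)|\le n$.
\end{prop}
\begin{proof}
Let $K$ be the stabilizer of $x$.

\setcounter{claim}{0}
\begin{claim}
For every chart $B$, the group $K\cap\sH_B$ acts non-trivially on every plaque of $B$.
\end{claim}
\begin{proof}[Proof of the claim]
Write $B=S\times I$ and fix a plaque. Choose disjoint open intervals $I_0,\dots,I_n\subseteq I$, and in each $\sH_{S\times I_i}$ a continuous one-parameter subgroup that is faithful on this plaque. Their product is a continuous homomorphism $a\colon\R^{n+1}\to\sH_B$ which is faithful on the plaque. The map $t\mapsto a(t)\cdot x$ cannot be injective on $[0,1]^{n+1}$. Hence $a(t)\in K$ for some $t\neq0$.
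\end{proof}

Suppose that $\sigma(x)$ contains $n+1$ points, and surround them by pairwise disjoint charts $B_0,\dots,B_n$. The closed subgroup $K_i=K\cap\sH_{B_i}$ is proper in $\sH_{B_i}$. By the claim and Lemma~\ref{lem:normal} it is not normal, so its normalizer $M_i$ in $\sH_{B_i}$ is a proper closed subgroup. By Lemma~\ref{lem:normal} again, some continuous one-parameter subgroup $(b_i^t)$ of $\sH_{B_i}$ is not contained in $M_i$. After rescaling time, $b_i^t\notin M_i$ for $0<|t|\le1$.

Define a homomorphism $b\colon\R^{n+1}\to\sH$ by $b(t)=b_0^{t_0}\cdots b_n^{t_n}$. If $b(t)\in K$, then $b(t)$ normalizes both $K$ and $\sH_{B_i}$, and so it normalizes $K_i$. Its conjugation action on $\sH_{B_i}$ is that of $b_i^{t_i}$, hence $b_i^{t_i}\in M_i$ for every $i$. It follows that $t\mapsto b(t)\cdot x$ is injective on $[0,1]^{n+1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifolds}]
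We have $\full\Phi=\sH$, and the action is continuous by Theorem~\ref{thm:ac}. A manifold of dimension $n$ contains no $(n+1)$-cube, so $|\sigma(x)|\le n$ for every point $x$. The stabilizer of $x$ preserves the finite set $\sigma(x)$. It also preserves each $\Phi$-orbit and its linear order, so it fixes $\sigma(x)$ pointwise. Conversely, since $\Phi$ is free, the pointwise stabilizer of $\sigma(x)$ is $\sH_{Y\setminus\sigma(x)}$, which fixes $x$.

Now suppose that the manifold is $\R$ or $S^1$ and that there is no global fixed point. For each $x$ we have $\sigma(x)=\{y\}$ for some $y$. The map $t\mapsto\Phi^t\cdot x$ is continuous and injective, and by Lemma~\ref{lem:support} it is onto the orbit of $x$ and intertwines $\rho_y$ with the given action. So all orbits are open and homeomorphic to $\R$. By connectedness there is only one orbit. Hence the manifold is $\R$ and the action is conjugate to $\rho_y$. The $\Phi$-orbit of $y$ is the union of all supports, so it depends only on the conjugacy class of the action.
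\end{proof}

\section{Dense finitely generated subgroups}\label{s:rank}
In this section $\Phi$ is any flow, and $Y'=Y\setminus\Fix(\Phi)$. Subsection~\ref{ss:section} builds a system of coordinates that meets every orbit in $Y'$. Subsection~\ref{ss:two} uses it to find two topological generators of $\sH_{Y'}$, from which Theorem~\ref{thm:rank} follows.

\subsection{A cross-section with uniform coordinates}\label{ss:section}

\begin{lem}\label{lem:section}
There is a countable family of pairwise disjoint charts $B_j=S_j\times(-\eta_j,\eta_j)\Subset Y'$, locally finite in $Y'$ and with $\eta_j\le2^{-j}$, and there are sets $S_j^0\Subset S_j$, such that every orbit in $Y'$ meets some $S_j^0$.
\end{lem}
\begin{proof}
Choose charts $T_n\times I_n\Subset Y'$ forming a locally finite family in $Y'$, and compact sets $K_n\subseteq T_n$, such that the sets $K_n\times I_n$ cover $Y'$. By induction on $n$ we choose finitely many \emph{slices} $P\times\{t\}\subseteq T_n\times I_n$, with $P$ compact.

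The union $D$ of the slices chosen before step $n$ is compact and meets each orbit in a countable set. So every point of $K_n$ has a compact neighbourhood $P$ in $T_n$ such that $P\times J$ misses $D$ for some open interval $J\subseteq I_n$. Take finitely many such $P$ whose interiors cover $K_n$, and pick pairwise distinct times $t$ in the corresponding intervals $J$. This defines the slices of step $n$.

The slices are compact, pairwise disjoint and locally finite in $Y'$, so they have pairwise disjoint neighbourhoods. If $P\times\{t\}$ is the $j$-th slice, put $S_j=\Phi^t(\operatorname{int}P)$. Take $\eta_j\le 2^{-j}$ so small that $B_j$ lies in the chosen neighbourhood and is a subchart of the corresponding $T_n\times I_n$. The sets $S_j^0$ are obtained by shrinking the finite open covers of the $K_n$.
\end{proof}

We now slow down the flow so that all these charts become long. By local finiteness there is a continuous $\psi\colon Y\to[0,1]$ that vanishes exactly on $\Fix(\Phi)$ and satisfies $\psi\le\eta_j/200$ on $B_j$. For $r\in\R$ define $\theta_r\colon Y\to\R$ by $\theta_r=0$ on $\Fix(\Phi)$ and
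\[
\int_0^{\theta_r(y)}\frac{dt}{\psi(\Phi^ty)}=r\qquad\text{for }y\in Y'.
\]
This function is continuous on $Y'$. It is also continuous at the fixed points, since $|\theta_r(y)|\le|r|\max_{|t|\le|r|}\psi(\Phi^ty)$. The $\theta_r$ are the time functions of a one-parameter subgroup $(f^r)$ of $\sH_{Y'}$, which has the same orbits as $\Phi$.

Put $S=\bigcup_jS_j$. The map $(s,r)\mapsto f^r(s)$ is a homeomorphism from $S_j\times(-200,200)$ onto an open subset of $B_j$. For an open set $T\subseteq S$ and an open interval $J\subseteq(-200,200)$, let $U(T,J)$ be the image of $T\times J$ and put $\sH(T,J)=\sH_{U(T,J)}$. On $B_j$ the function $\psi$ is bounded away from zero, and elements of $\sH_{B_j}$ have norm at most $2\eta_j$. So in the coordinates $(s,r)$ we have an isomorphism of topological groups
\begin{equation}\label{eq:product}
\sH(T,J)\cong\prod_j\sC(T\cap S_j,J).
\end{equation}
In these coordinates $f=f^1$ is the translation $(s,r)\mapsto(s,r+1)$. Since $\psi\le1$, elements of $\sH(T,J)$ have norm at most $|J|$.

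\subsection{Two generators}\label{ss:two}

\begin{thm}\label{thm:two}
For every flow $\Phi$, the group $\sH_{Y'}$ has a dense subgroup generated by two elements.
\end{thm}
\begin{proof}
Let $I=(0,3)$ and $I_0=(\frac12,\frac52)$. Choose $S_j^0\Subset S_j^1\Subset S_j$, and let $S^0$ and $S^1$ be the unions of these sets over $j$. Put $G=\sH(S^0,I_0)$.

\setcounter{claim}{0}
\begin{claim}\label{cl:three}
There are $a,b,h\in\sH(S^1,I_0)$ such that the closure of $\langle a,b,h\rangle$ contains $G$.
\end{claim}
\begin{proof}[Proof of the claim]
By \eqref{eq:product}, the group $\Homeo_+(\overline{I_0})$ acts continuously on $G$ by conjugation in the coordinate $r$. We denote this action by $\gamma\cdot k$. Thompson's group $F$ provides two elements $\alpha,\beta$ generating a dense subgroup of $\Homeo_+(\overline{I_0})$ (see \cite[\S2 and Lemma 4.2]{CFP}). Let $a,b\in\sH(S^1,I_0)$ act as $\alpha,\beta$ over $S^0$.

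By Lemma~\ref{lem:frag}~\eqref{i:dense}, $G$ has a dense sequence $(h_n)$ such that each $h_n$ lies in $\sH(S^0,J)$ for some interval $J\Subset I_0$. Choose pairwise disjoint open intervals $J_n\subseteq I_0$ and intervals $J_n'\Subset J_n$. Choose $\gamma_n$ such that $k_n=\gamma_n\cdot h_n$ lies in $\sH(S^0,J'_n)$, and put $h=\prod_nk_n\in G$.

Let $\Lambda$ be the intersection of $G$ with the closure of $\langle a,b,h\rangle$. It is a closed subgroup normalized by $a$ and $b$, so it is invariant under all of $\Homeo_+(\overline{I_0})$. If $\gamma$ is supported in $J_n$, then
\[
(\gamma\cdot k_n)\,k_n^{-1}=(\gamma\cdot h)\,h^{-1}\in\Lambda .
\]
We can make $\gamma(J'_n)$ arbitrarily short, and then $\gamma\cdot k_n$ is arbitrarily close to the identity. Hence $k_n\in\Lambda$. So $h_n\in\Lambda$ for all $n$, and $\Lambda=G$.
\end{proof}

\begin{claim}\label{cl:two}
There is $g\in\sH_{Y'}$ such that $a,b,h\in\langle f,g\rangle$.
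\end{claim}
\begin{proof}[Proof of the claim]
Applying Lemma~\ref{lem:commutator} in each factor of \eqref{eq:product}, we write
\[
a=[g_1,g_2],\qquad b=[g_3,g_4],\qquad h=[g_5,g_6]
\]
with $g_1,\dots,g_6\in\sH(S,I)$. Let $n_k=3\cdot2^k$ and $g=\prod_{k=1}^6f^{n_k}g_kf^{-n_k}$. The $k$-th factor of $f^{-n_i}gf^{n_i}$ lies in $\sH(S,I+n_k-n_i)$. All the intervals involved are contained in $(-200,200)$, and any two of them are equal or disjoint. For $i\neq j$, the equality $2^k-2^i=2^l-2^j$ forces $k=i$ and $l=j$. Therefore
\[
[f^{-n_i}gf^{n_i},f^{-n_j}gf^{n_j}]=[g_i,g_j].\qedhere
\]
\end{proof}

By the two claims, the closure of $\langle f,g\rangle$ contains $f^nGf^{-n}$ for all $n\in\Z$. Every orbit in $Y'$ meets $S^0$, and $|I_0|>1$, so the open sets $f^n(U(S^0,I_0))$ cover $Y'$. We conclude by Lemma~\ref{lem:frag}~\eqref{i:gen}.
\end{proof}

Let $\mathsf A(\Phi)$ be the quotient of the additive group $C(\Fix(\Phi))$ by the closure of $\{\nu|_{\Fix(\Phi)}:\nu\in\sN\}$.

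\begin{cor}\label{cor:rank}
For every flow $\Phi$, the group $\full\Phi$ has a dense finitely generated subgroup if and only if the abelian group $\mathsf A(\Phi)$ has one.
\end{cor}
\begin{proof}
The map $f\mapsto\tau_f|_{\Fix(\Phi)}$ is a continuous homomorphism $\sH\to C(\Fix(\Phi))$ with kernel $\sH_{Y'}$. It is onto. Indeed, extend a given function to $\tau\in C(Y)$. For large $T$, the average $\frac1T\int_0^T\tau\circ\Phi^t\,dt$ is $\frac12$-Lipschitz along orbits, and it has the same values on $\Fix(\Phi)$. By the open mapping theorem for Polish groups, $\mathsf A(\Phi)$ is the quotient of $\full\Phi$ by the closure of the image of $\sH_{Y'}$. The result now follows from Theorem~\ref{thm:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
If there are no fixed points then $\sH=\sH_{Y'}$, and Theorem~\ref{thm:two} applies. If $\Phi$ is topologically free then $\mathsf A(\Phi)$ is the Banach space $C(\Fix(\Phi))$. It has a dense finitely generated subgroup exactly when its dimension is finite, that is, when $\Fix(\Phi)$ is finite.
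\end{proof}

\section{Coarse boundedness}\label{s:cb}
We first identify the large-scale geometry of $\full\Phi$ for an arbitrary flow, and then deduce Theorem~\ref{thm:cb}. The formula
\[
\bar d(f\sN,g\sN)=\inf_{\nu\in\sN}\|\tau_f-\tau_g-\nu\|
\]
defines a compatible right-invariant metric on $\full\Phi$. The next statement says that it is \emph{maximal} in the sense of \cite{RosendalBook}.

\begin{prop}\label{prop:maximal}
For every continuous right-invariant pseudometric $D$ on $\full\Phi$ there is $c>0$ with $D\le c\,\bar d+1$. In particular, $\full\Phi$ is coarsely bounded if and only if there is $R$ such that every $\tau_f$ lies within distance $R$ of an element of $\sN$.
\end{prop}
\begin{proof}
Choose $\epsilon>0$ such that $\|f\|\le\epsilon$ implies $D(f\sN,1)\le1$. By \eqref{eq:geodesic} we have $D(f\sN,1)\le\|f\|/\epsilon+1$ for every $f\in\sH$. Now take the infimum over the coset.
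\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cb}]
Suppose that $\full\Phi$ is coarsely bounded, and let $R$ be as in Proposition~\ref{prop:maximal}. Some $p\in\sN$ is within $R$ of the constant $R+1$. Then $p\ge1$, so $\Phi$ is periodic.

Now let $\Phi$ be periodic and without fixed points, and fix a positive $p\in\sN$. The orbits of $\Phi$ are those of the action $(\theta,y)\mapsto\Phi^{\theta p(y)}y$ of $\R/\Z$, so the space of orbits $Q$ is compact and Hausdorff. We regard $C(Q)$ as a subset of $C(Y)$. It contains $\sN$, and each of its elements is the time function of an element of $\sH$.

Assume that $Q$ has a connected subset containing two points $q_0\ne q_1$. For $\nu\in\sN$, the values of $\nu$ and $p$ on an orbit are integer multiples of its least period. So the continuous function $\nu/p$ takes rational values, and it has the same value at $q_0$ and $q_1$. Let $u\in C(Q)$ vanish at $q_0$. If $\|u-\nu\|\le R$, then
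\[
|u(q_1)|\le R+|\nu(q_1)|\le R+R\,p(q_1)/p(q_0).
\]
Since $u(q_1)$ can be arbitrarily large, $\full\Phi$ is not coarsely bounded.

Assume instead that $Q$ is totally disconnected, and let $f\in\sH$. The map $\rho_y(f)$ is increasing and commutes with translation by $p(y)$, so $\tau_f$ oscillates by at most $\|p\|$ on each orbit. Hence $\tau_f$ is within $\|p\|$ of its average $u\in C(Q)$ under the circle action. There is a continuous $k\colon Q\to\Z$ with $|k-u/p|\le1$. Then $kp\in\sN$ and $\|\tau_f-kp\|\le2\|p\|$.
\end{proof}

\section{Complexity of the isomorphism relation}\label{s:iso}
This section proves Theorem~\ref{thm:iso}. Subsection~\ref{ss:reconstruction} identifies isomorphism of full groups with orbit equivalence, and Subsection~\ref{ss:complexity} determines the complexity of the latter.

\subsection{Reconstruction}\label{ss:reconstruction}
Let $\Phi$ and $\Psi$ be flows without fixed points on compact metrizable spaces $Y$ and $Z$. The \emph{groupoid} of $\Phi$ is the space $Y\times\R$, in which $(y,s)$ followed by $(\Phi^sy,t)$ composes to $(y,s+t)$. The following fact is standard; we give the short argument.

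\begin{lem}\label{lem:cocycle}
Let $h\colon Y\to Z$ be an orbit equivalence. There is a continuous $c\colon Y\times\R\to\R$ with $h(\Phi^ty)=\Psi^{c(y,t)}h(y)$, such that $(y,t)\mapsto(h(y),c(y,t))$ is an isomorphism of topological groupoids.
\end{lem}
\begin{proof}
An orbit meets a chart in countably many plaques, so a path contained in both stays in one plaque. Hence the path $t\mapsto h(\Phi^ty)$ lifts to a unique continuous function $c(y,\cdot)$ with $c(y,0)=0$. Uniqueness gives $c(y,s+t)=c(y,s)+c(\Phi^sy,t)$. For $(y,t)$ near $(y_0,0)$, the number $c(y,t)$ is the difference between the time coordinates of $h(\Phi^ty)$ and $h(y)$ in a chart around $h(y_0)$. So $c$ is continuous on $Y\times[-\delta,\delta]$ for some $\delta>0$, and then everywhere by the cocycle identity. The same construction for $h^{-1}$ gives the inverse map, again by uniqueness of lifts.
\end{proof}

\begin{prop}\label{prop:reconstruction}
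The following are equivalent:
\begin{enumerate}
\item\label{i:groups} $\full\Phi$ and $\full\Psi$ are isomorphic as abstract groups;
\item\label{i:topgroups} $\full\Phi$ and $\full\Psi$ are isomorphic as topological groups;
\item\label{i:oe} $\Phi$ and $\Psi$ are orbit equivalent;
\item\label{i:groupoids} the topological groupoids of $\Phi$ and $\Psi$ are isomorphic.
\end{enumerate}
\end{prop}
\begin{proof}
Conditions \eqref{i:groups} and \eqref{i:topgroups} are equivalent by Theorem~\ref{thm:ac}. An isomorphism of groupoids restricts to an orbit equivalence between the spaces of units, so \eqref{i:oe} and \eqref{i:groupoids} are equivalent by Lemma~\ref{lem:cocycle}. With the notation of that lemma, $hfh^{-1}$ sends $h(y)$ to $\Psi^{c(y,\tau_f(y))}h(y)$. So $h\full\Phi h^{-1}\subseteq\full\Psi$, with equality by symmetry. Thus \eqref{i:oe} implies \eqref{i:groups}.

Conversely, an isomorphism $\full\Phi\to\full\Psi$ makes $\sH(\Phi)$ act on $Z$. This action is continuous by Theorem~\ref{thm:ac}, and its orbits are those of $\Psi$. Such an orbit is not a point. It is a countable union of compact arcs, so by Baire's theorem it contains no square. By Proposition~\ref{prop:dimension} all supports are singletons, and Lemma~\ref{lem:support} gives a continuous equivariant map $\pi\colon Z\to Y$. In the same way we obtain $\pi'\colon Y\to Z$.

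The map $\pi\pi'$ commutes with $\full\Phi$. For any $y\neq y'$, some element of $\full\Phi$ fixes $y$ and moves $y'$, so $\pi\pi'$ is the identity. The same holds for $\pi'\pi$. Hence $\pi$ is an equivariant homeomorphism, and it maps orbits onto orbits.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iso}}\label{ss:complexity}
We first specify the Borel space of flows. Let $\mathcal L$ be the compact space of $1$-Lipschitz maps $\R\to[0,1]$ with the shift flow, and let $\mathcal U=\mathcal L^\N$. Every flow on a compact metrizable space embeds in $\mathcal U$, because countably many continuous $[0,1]$-valued functions that are $1$-Lipschitz along orbits separate its points. The non-empty closed invariant subsets of $\mathcal U$ without fixed points form a $G_\delta$ set $\mathcal F$ in the hyperspace of $\mathcal U$. So do the free ones, since the periodic points form a $K_\sigma$ set.

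The first assertion of the theorem is contained in Proposition~\ref{prop:reconstruction}. It remains to give two reductions.

For the upper bound, associate with $Y\in\mathcal F$ the compact subset $(Y\times\R)\cup\{\infty\}$ of the one-point compactification of $\mathcal U\times\R$. Equip it with two closed relations. The first is $\{\infty\}$. The second consists of the triples that contain $\infty$ and of the triples $((y,s),(\Phi^sy,t),(y,s+t))$. The underlying set depends continuously on $Y$, and the relations are restrictions of fixed closed relations, so the assignment is Borel. Two such structures are isomorphic exactly when the groupoids are. By Proposition~\ref{prop:reconstruction} and Theorem~\ref{thm:zielinski}, isomorphism of full groups is Borel reducible to an orbit equivalence relation.

For the lower bound, let $\mathbb T^2$ carry an irrational linear flow and let the Hilbert cube $[0,1]^\N$ carry the trivial flow. Fix an embedding of their product in $\mathcal U$. Then $K\mapsto K\times\mathbb T^2$ is a continuous map from non-empty compact subsets of $[0,1]^\N$ to free flows. Homeomorphic sets give conjugate flows. Conversely, an orbit equivalence maps the orbit closures $\{k\}\times\mathbb T^2$ onto orbit closures, so it induces a homeomorphism between the two compact sets. By Theorem~\ref{thm:zielinski}, every orbit equivalence relation is Borel reducible to isomorphism of full groups of free flows.\qed

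\begin{thebibliography}{99}

\bibitem{APP} J.~Aliste-Prieto and S.~Petite, \emph{On the simplicity of homeomorphism groups of a tilable lamination}, Monatsh. Math. \textbf{181} (2016).

\bibitem{Anderson} R.~D.~Anderson, \emph{The algebraic simplicity of certain groups of homeomorphisms}, Amer. J. Math. \textbf{80} (1958).

\bibitem{BAR} E.~Ben Ami and M.~Rubin, \emph{On the reconstruction problem for factorizable homeomorphism groups and foliated manifolds}, Topology Appl. \textbf{157} (2010).

\bibitem{BGM} J.~Brum, M.~Gilabert Vio and N.~Matte Bon, \emph{Groups with classifiable actions on the line}, arXiv:2605.13406.

\bibitem{BMRT} J.~Brum, N.~Matte Bon, C.~Rivas and M.~Triestino, \emph{A realisation result for moduli spaces of group actions on the line}, arXiv:2306.03846.

\bibitem{Problems} J.~Buzzi, N.~Chandgotia, M.~Foreman, S.~Gao, F.~Garc\'ia-Ramos, A.~Gorodetski, F.~Le Ma\^itre, F.~Rodr\'iguez-Hertz and M.~Sabok, \emph{Open questions in descriptive set theory and dynamical systems}, arXiv:2305.00248.

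\bibitem{CFP} J.~W.~Cannon, W.~J.~Floyd and W.~R.~Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. \textbf{42} (1996).

\bibitem{CM} L.~Chen and K.~Mann, \emph{Structure theorems for actions of homeomorphism groups}, Duke Math. J. \textbf{172} (2023); arXiv:1902.05117.

\bibitem{KPT} A.~S.~Kechris, V.~G.~Pestov and S.~Todorcevic, \emph{Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. \textbf{15} (2005).

\bibitem{Mann} K.~Mann, \emph{Automatic continuity for homeomorphism groups and applications}, Geom. Topol. \textbf{20} (2016).

\bibitem{MBT} N.~Matte Bon and M.~Triestino, \emph{Groups of piecewise linear homeomorphisms of flows}, Compos. Math. \textbf{156} (2020); arXiv:1811.12256.

\bibitem{NS} V.~V.~Nemytskii and V.~V.~Stepanov, \emph{Qualitative theory of differential equations}, Princeton University Press, 1960.

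\bibitem{NN} B.~H.~Neumann and H.~Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. \textbf{34} (1959).

\bibitem{Pestov98} V.~G.~Pestov, \emph{On free actions, minimal flows, and a problem by Ellis}, Trans. Amer. Math. Soc. \textbf{350} (1998).

\bibitem{PestovBook} V.~G.~Pestov, \emph{Dynamics of infinite-dimensional groups}, University Lecture Series \textbf{40}, Amer. Math. Soc., 2006.

\bibitem{Rosendal08} C.~Rosendal, \emph{Automatic continuity in homeomorphism groups of compact 2-manifolds}, Israel J. Math. \textbf{166} (2008).

\bibitem{RosendalBook} C.~Rosendal, \emph{Coarse geometry of topological groups}, Cambridge Tracts in Mathematics \textbf{223}, Cambridge University Press, 2021.

\bibitem{RS} C.~Rosendal and S.~Solecki, \emph{Automatic continuity of homomorphisms and fixed points on metric compacta}, Israel J. Math. \textbf{162} (2007); arXiv:math/0604575.

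\bibitem{RZ} C.~Rosendal and J.~Zielinski, \emph{Compact metrizable structures and classification problems}, J. Symb. Log. \textbf{83} (2018); arXiv:1610.00370.

\bibitem{Zielinski} J.~Zielinski, \emph{The complexity of the homeomorphism relation between compact metric spaces}, Adv. Math. \textbf{291} (2016); arXiv:1409.5523.

\end{thebibliography}

\end{document}
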